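\documentclass[runningheads]{llncs}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}

\title{A short proof of a sharper lower bound on the\\ number of labeled graphs of bounded treewidth}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{Labeled graphs of bounded treewidth: a short proof}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
Let $T_{n,k}$ be the number of labeled $n$-vertex graphs of treewidth at most $k$. We give a short injective proof that, for all $1\leq k\leq n$,
$$T_{n,k}\ \geq\ \left(\frac{k\cdot 2^k\cdot n}{9e}\right)^n\cdot 2^{-\frac{k(k+1)}{2}}\cdot k^{-2k}.$$
This implies the lower bound of Baste, Noy, and Sau. It also removes the factor $(\log k)^n$ lost in their bound, as they conjectured was possible, and thus determines $T_{n,k}$ up to a factor $C^n$ with $C$ an absolute constant. The idea is that two prescribed edges per vertex suffice to record the order in which a graph was built. The bound holds as well for pathwidth and proper-pathwidth.
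\end{abstract}

\section{Introduction}
\label{sec:intro}

A \emph{$k$-tree} is either a complete graph on $k+1$ vertices, or a graph obtained from a smaller $k$-tree by joining a new vertex to a $k$-clique. On $n$ vertices it has
$$m\ :=\ \binom{k}{2}+k(n-k)\ =\ kn-\frac{k(k+1)}{2}$$
edges. The enumeration of these graphs is classical.

\begin{theorem}[Beineke and Pippert~\cite{BP69}]
\label{thm:ktree}
For $n>k\geq 1$, the number of $k$-trees with vertex set $[n]=\{1,\dots,n\}$ is $\binom{n}{k}(k(n-k)+1)^{n-k-2}$.
\end{theorem}

A \emph{tree-decomposition} of a graph $G$ assigns a set of vertices of $G$, called a \emph{bag}, to each node of a tree, so that every edge of $G$ lies in some bag and the bags containing any given vertex form a nonempty subtree. Its \emph{width} is the largest size of a bag minus one, and the \emph{treewidth} of $G$ is the least possible width. Allowing only paths as trees gives \emph{path-decompositions} and \emph{pathwidth}.

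We write $T_{n,k}$ for the number of graphs on $[n]$ of treewidth at most $k$. Its asymptotics are known for $k=1$~\cite{Tak90} and $k=2$~\cite{BGKN07}. For every fixed $k$, Castellv\'i \emph{et al.}~\cite{CDNR} enumerated the chordal graphs in this class asymptotically, and Zou \emph{et al.}~\cite{ZWCWK} showed how to compute $T_{n,k}$ in polynomial time.

An upper bound comes directly from Theorem~\ref{thm:ktree}, as observed in~\cite{BNS}. A graph of treewidth at most $k$ on $n>k$ vertices is a spanning subgraph of a $k$-tree (see~\cite{Kloks94}), and $T_{k,k}=2^{\binom k2}$. Since $\binom nk\leq (en/k)^k$, for all $1\leq k\leq n$ we have
\begin{equation}
\label{eq:ub}
T_{n,k}\ \leq\ 2^m\cdot\binom nk\cdot (kn)^{n-k}\ \leq\ e^k\cdot\left(k\cdot 2^k\cdot n\right)^n\cdot 2^{-\frac{k(k+1)}{2}}\cdot k^{-2k}.
\end{equation}

In the other direction, the main theorem of Baste, Noy, and Sau~\cite{BNS} states that, for $1<k\leq n$,
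\begin{equation}
\label{eq:bns}
T_{n,k}\ \geq\ \left(\frac{1}{128e}\cdot\frac{k\cdot 2^k\cdot n}{\log k}\right)^n\cdot 2^{-\frac{k(k+3)}{2}}\cdot k^{-2k-2}.
\end{equation}
We know of no later improvement or other proof of this bound. They also conjectured~\cite[Section~4 of the 2016 preprint]{BNS} that
$$T_{n,k}\ \geq\ (c\cdot k\cdot 2^k\cdot n)^n\cdot 2^{-\frac{k(k+1)}{2}}\cdot f(k)$$
for an absolute constant $c>0$ and some $f(k)$ between $k^{-2k-2}$ and $k^{-k}$. We prove the following.

\begin{theorem}
\label{thm:main}
For all integers $1\leq k\leq n$,
\begin{equation}
\label{eq:main}
T_{n,k}\ \geq\ \left(\frac{k\cdot 2^k\cdot n}{9e}\right)^n\cdot 2^{-\frac{k(k+1)}{2}}\cdot k^{-2k}.
\end{equation}
The same bound holds for the number of graphs on $[n]$ of pathwidth at most $k$, and of proper-pathwidth at most $k$.
\end{theorem}

As $128\log k>9$ for $k\geq 2$, each of the three factors in Equation~(\ref{eq:main}) is at least the corresponding factor in Equation~(\ref{eq:bns}). Hence Theorem~\ref{thm:main} implies the theorem of~\cite{BNS} in its whole range, and it confirms the conjecture with $c=\frac{1}{9e}$ and $f(k)=k^{-2k}$.

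The framework of the proof is taken from~\cite{BNS}. Vertices are introduced one at a time, each new vertex picks its neighbors among $k$ \emph{active} vertices, and at each step one active vertex is \emph{frozen}, that is, ceases to be active. The difficulty is that a graph may be produced in many different orders. In~\cite{BNS} this is controlled by cutting the order into blocks, marking each block with an anchor vertex, imposing large degrees, estimating separately the number of orders and of freezing choices behind a given graph, and optimizing the block size. We replace all of this by a single rule:
\begin{quote}
\emph{When a vertex is frozen, it must be adjacent to the two most recently introduced vertices (other than itself, if it is one of these two).}
\end{quote}
The edge to the most recent vertex is already present in~\cite{BNS}; the other edge is the new ingredient. With it, among the active vertices that will eventually be frozen, the next one to go is the only one with exactly one neighbor still to come. The construction can therefore be read off from the graph and the final active set.

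Passing from a vertex to its only unvisited neighbor is the color-change rule of \emph{zero forcing}~\cite{AIM08}, whose connection with proper-pathwidth appears in~\cite{BBF13}. A vertex-by-vertex reconstruction is also used by Bastide \emph{et al.}~\cite[Section~4.2]{BEG} to count simple $k$-paths, in which every bag is a clique. Our proof of Theorem~\ref{thm:main} relies on no cited result.

Section~\ref{sec:const} defines the graphs and Section~\ref{sec:count} counts them. Section~\ref{sec:further} discusses the gap that remains.

\section{The construction}
\label{sec:const}

Throughout, $1\leq k\leq n$ are fixed. We define a set $\mathcal R_{n,k}$ of graphs on $[n]$ in Subsection~\ref{sub:const} and check their width in Subsection~\ref{sub:width}.

\subsection{Description of the graphs}
\label{sub:const}

Put $v_i=i$ for $1\leq i\leq k$, and $A_k=\{v_1,\dots,v_k\}$. A \emph{schedule} $S$ is the outcome of the following choices, made for $i=k+1,\dots,n$ in turn:
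\begin{enumerate}
\item Choose a vertex $v_i\in[n]\setminus\{v_1,\dots,v_{i-1}\}$ to \emph{introduce}.
\item Choose a vertex $f_i\in A_{i-1}$ to \emph{freeze}, and set $A_i=(A_{i-1}\setminus\{f_i\})\cup\{v_i\}$.
\end{enumerate}
We call $A_i$ the \emph{active set} after step $i$. It consists of $k$ of the vertices $v_1,\dots,v_i$, including $v_i$, and a frozen vertex never becomes active again.

Let $K_S$ be the graph on $[n]$ obtained by making $A_k$ a clique and joining $v_i$ to all of $A_{i-1}$, for every $i>k$. It has $\binom k2+k(n-k)=m$ edges, and by induction every $A_i$ is a clique of $K_S$. For each $i>k$ we declare the following edges \emph{mandatory}:
$$\{f_i,v_i\}\qquad\text{and, if }f_i\neq v_{i-1},\qquad\{f_i,v_{i-1}\}.$$
Both are edges of $K_S$, because $f_i$ and $v_{i-1}$ belong to the clique $A_{i-1}$.

A pair $(S,G)$ is \emph{admissible} if $S$ is a schedule and $G$ is a spanning subgraph of $K_S$ containing all mandatory edges. Let $\mathcal R_{n,k}$ be the set of graphs $G$ that occur in an admissible pair.

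\subsection{Width of the graphs}
\label{sub:width}

Following Takahashi \emph{et al.}~\cite{TUK94}, a path-decomposition is \emph{proper} if no bag contains another and its bags satisfy $|X_a\cap X_c|\leq|X_b|-2$ whenever $a<b<c$. The \emph{proper-pathwidth} is the least width of a proper path-decomposition, so it is at least the pathwidth and the treewidth.

\begin{lemma}
\label{lem:width}
Every graph in $\mathcal R_{n,k}$ has proper-pathwidth at most $k$.
\end{lemma}

\begin{proof}
If $n=k$, use a single bag. Otherwise take the bags $X_i=A_{i-1}\cup\{v_i\}$ for $k<i\leq n$. They cover all vertices and edges of $K_S$, and the bags containing a given vertex are consecutive. They are distinct sets of size $k+1$, so none contains another. Finally, if $a<b<c$ then $v_b\notin X_a$ and $f_b\notin X_c$, whence $X_a\cap X_c\subseteq X_b\setminus\{v_b,f_b\}$. \qed
\end{proof}

\section{Counting the graphs}
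\label{sec:count}

We count the admissible pairs in Subsection~\ref{sub:pairs}, show in Subsection~\ref{sub:dupl} that few of them share the same graph, and conclude in Subsection~\ref{sub:proof}.

\subsection{Number of admissible pairs}
\label{sub:pairs}

There are $(n-k)!\cdot k^{n-k}$ schedules. For each of them, at most $2(n-k)$ of the $m$ edges of $K_S$ are mandatory, and the others may be kept or deleted freely. So the number of admissible pairs is at least
\begin{equation}
\label{eq:pairs}
(n-k)!\cdot k^{n-k}\cdot 2^{m-2(n-k)}.
\end{equation}

\subsection{Recovering the schedule}
\label{sub:dupl}

\begin{lemma}
\label{lem:decode}
An admissible pair $(S,G)$ is determined by $G$ and the final active set $A_n$.
\end{lemma}

\begin{proof}
We recover the steps of $S$ in order. Suppose that $k<i\leq n$ and that we know $v_1,\dots,v_{i-1}$ and $A_{i-1}$, as we do for $i=k+1$. Then we also know the set
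$$U\ =\ [n]\setminus\{v_1,\dots,v_{i-1}\}\ =\ \{v_i,\dots,v_n\}.$$
The set $A_{i-1}\setminus A_n$ contains $f_i$, and each of its other elements is $f_j$ for some $j>i$. We count their neighbors in $U$ in the graph $G$.
\begin{itemize}
\item[$\bullet$] The vertex $f_i$ has exactly one, namely $v_i$. Indeed, the edge $\{f_i,v_i\}$ is mandatory, while for $j>i$ we have $f_i\notin A_{j-1}$, so that $\{f_i,v_j\}$ is not even an edge of $K_S$.
\item[$\bullet$] A vertex $f_j\in A_{i-1}$ with $j>i$ has at least two. Indeed, $v_{j-1}$ and $v_j$ lie in $U$ and $f_j$ does not, so both $\{f_j,v_{j-1}\}$ and $\{f_j,v_j\}$ are mandatory edges.
\end{itemize}
Thus $f_i$ is the unique vertex of $A_{i-1}\setminus A_n$ with exactly one neighbor in $U$, and $v_i$ is that neighbor. This determines step $i$, and with it $A_i$. \qed
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}
\label{sub:proof}

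By Lemma~\ref{lem:decode}, a graph occurs in at most $\binom nk$ admissible pairs, one for each possible value of $A_n$. Dividing the quantity~(\ref{eq:pairs}) by $\binom nk$ gives
\begin{equation}
\label{eq:exact}
|\mathcal R_{n,k}|\ \geq\ \frac{(n-k)!\cdot k^{n-k}\cdot 2^m}{\binom nk\cdot 4^{n-k}}\ =\ \frac{n!\cdot k^{n-k}\cdot 2^m}{k!\cdot\left(\binom nk\, 2^{n-k}\right)^2}.
\end{equation}
Now $n!\geq(n/e)^n$, $k!\leq k^k$, and $\binom nk 2^{n-k}\leq(1+2)^n$. Therefore
$$|\mathcal R_{n,k}|\ \geq\ \left(\frac{kn}{9e}\right)^n\cdot 2^m\cdot k^{-2k}\ =\ \left(\frac{k\cdot 2^k\cdot n}{9e}\right)^n\cdot 2^{-\frac{k(k+1)}{2}}\cdot k^{-2k}.$$
By Lemma~\ref{lem:width}, all these graphs have proper-pathwidth, pathwidth, and treewidth at most $k$. \qed

\section{Concluding remarks and open questions}
\label{sec:further}

The bounds in Equations~(\ref{eq:ub}) and~(\ref{eq:main}) differ by the factor $e^k(9e)^n\leq(9e^2)^n$. So $T_{n,k}$ is known up to a factor $C^n$, uniformly over $1\leq k\leq n$, and the same is true of the corresponding numbers for pathwidth and proper-pathwidth.

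For fixed $k$ the factor $\binom nk$ in Equation~(\ref{eq:exact}) is polynomial in $n$, and together with Equation~(\ref{eq:ub}) we obtain
$$\frac14\cdot k\cdot 2^k\ \leq\ \liminf_{n\to\infty}\left(\frac{T_{n,k}}{n!}\right)^{1/n}\ \leq\ \limsup_{n\to\infty}\left(\frac{T_{n,k}}{n!}\right)^{1/n}\ \leq\ e\cdot k\cdot 2^k.$$
The constant $\frac14$ is the price of the two mandatory edges at each step. It is natural to ask whether this growth rate, divided by $k\cdot 2^k$, converges as $k\to\infty$, and whether treewidth, pathwidth, and proper-pathwidth lead to different limits.

\begin{thebibliography}{99}

\bibitem{AIM08}
AIM Minimum Rank -- Special Graphs Work Group.
Zero forcing sets and the minimum rank of graphs.
\emph{Linear Algebra and its Applications}, 428:1628--1648, 2008.

\bibitem{BBF13}
F.~Barioli, W.~Barrett, S.~M. Fallat, H.~T. Hall, L.~Hogben, B.~Shader, P.~van~den Driessche, and H.~van~der Holst.
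Parameters related to tree-width, zero forcing, and maximum nullity of a graph.
\emph{Journal of Graph Theory}, 72:146--177, 2013.

\bibitem{BNS}
J.~Baste, M.~Noy, and I.~Sau.
On the number of labeled graphs of bounded treewidth.
\emph{European Journal of Combinatorics}, 71:12--21, 2018.
Statements are quoted from the preprint arXiv:1604.07273, 2016.

\bibitem{BEG}
P.~Bastide, L.~Esperet, C.~Groenland, C.~Hilaire, C.~Rambaud, and A.~Wesolek.
Faithful universal graphs for minor-closed classes.
arXiv:2504.19582, 2025.

\bibitem{BP69}
L.~W. Beineke and R.~E. Pippert.
The number of labeled $k$-dimensional trees.
\emph{Journal of Combinatorial Theory}, 6(2):200--205, 1969.

\bibitem{BGKN07}
M.~Bodirsky, O.~Gim\'enez, M.~Kang, and M.~Noy.
Enumeration and limit laws for series-parallel graphs.
\emph{European Journal of Combinatorics}, 28:2091--2105, 2007.

\bibitem{CDNR}
J.~Castellv\'i, M.~Drmota, M.~Noy, and C.~Requil\'e.
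Chordal graphs with bounded tree-width.
arXiv:2301.00194, 2023.

\bibitem{Kloks94}
T.~Kloks.
\emph{Treewidth: Computations and Approximations}.
Lecture Notes in Computer Science 842, Springer, 1994.

\bibitem{Tak90}
L.~Tak\'acs.
On the number of distinct forests.
\emph{SIAM Journal on Discrete Mathematics}, 3:574--581, 1990.

\bibitem{TUK94}
A.~Takahashi, S.~Ueno, and Y.~Kajitani.
Minimal acyclic forbidden minors for the family of graphs with bounded path-width.
\emph{Discrete Mathematics}, 127:293--304, 1994.

\bibitem{ZWCWK}
K.~Zou, Y.~Wang, Y.~Chang, Y.~Wang, and O.~Ku\v{z}elka.
Exact counting and sampling of labeled graphs of bounded treewidth with MSO properties.
arXiv:2612.00871, 2026.

\end{thebibliography}

\end{document}
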